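\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Real extensions of distal minimal homeomorphisms]{A short proof of the structure theorem for real extensions of distal minimal homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bR}{\overline{\mathbb R}}
\newcommand{\mc}{\mathcal}
\newcommand{\arr}[2]{\xrightarrow{\,#1,\;#2\,}}

\begin{document}\frenchspacing

\begin{abstract}
Greschonig showed that a topologically recurrent real cocycle of a distal minimal compact metric $\Z$-flow is either a coboundary or cohomologous to the cocycle of a perturbed Rokhlin skew product.
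We give a short proof.
The choice of a least ordinal yields a transitive cocycle on a factor which is bounded along the same sets of times as the given one.
The fibre flow, the perturbation, and the transfer function are then all read off from the closure of the joint graph of the two cocycles.
\end{abstract}

\maketitle

\section{Introduction}

Transitive real skew products over an irrational rotation go back to Besicovitch \cite{Be}.
Gottschalk and Hedlund \cite{GH} found that over a minimal rotation of a torus every recurrent real cocycle is transitive or a coboundary, and Lema\'nczyk and Mentzen \cite{LM} obtained the same alternative for all minimal rotations of compact metric groups.
Over distal minimal flows there are further possibilities.
Greschonig \cite{Gr1} described all of them in terms of perturbed Rokhlin skew products, and in \cite{Gr2} he extended the description to compactly generated Abelian acting groups.
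The purpose of this note is a short proof of the Main Theorem of \cite{Gr1}.
No result of \cite{Gr1} or \cite{Gr2} is used.

A \emph{flow} $(X,T)$ is a compact metric space with a homeomorphism.
The letters $d$ and $T$ also denote the metric and the homeomorphism of a factor, and a function on a factor is identified with its lift to $X$.
A flow is \emph{minimal} if all orbits are dense, and \emph{distal} if $\inf_{n\in\Z}d(T^nx,T^ny)>0$ whenever $x\neq y$.
The same terms apply to continuous $\R$-flows.
A real function $f\in C(X)$ determines the \emph{skew product} $\mathbf T_f$ on $X\times\R$ and the \emph{cocycle} $f(n,x)$ by
\[
\mathbf T_f(x,s)=(Tx,s+f(x)),\qquad \mathbf T_f^n(x,s)=(T^nx,s+f(n,x)),
\]
so that $f(n+j,x)=f(j,T^nx)+f(n,x)$.
We write $\bar{\mc O}_{T,f}(x,s)$ for the closure of the $\mathbf T_f$-orbit of $(x,s)$.

Functions of the form $b\circ T-b$ with $b\in C(X)$ are \emph{coboundaries}, and two functions are \emph{cohomologous} if they differ by a coboundary.
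By the Gottschalk--Hedlund theorem \cite[Theorem 14.11]{GH}, a function $f$ on a minimal flow is a coboundary as soon as $n\mapsto f(n,x)$ is bounded for one point $x$.
We call $f$ \emph{recurrent} if for every non-empty open $U\subset X$ and every $\varepsilon>0$ there are $n\neq0$ and $x\in U\cap T^{-n}U$ with $|f(n,x)|<\varepsilon$.
We call $f$ \emph{transitive} if $\mathbf T_f$ is topologically transitive.
In that case Baire's theorem provides points $x$ with $\bar{\mc O}_{T,f}(x,0)=X\times\R$.
These \emph{transitive points} of $f$ form a $T$-invariant set.

We need two known lemmas, whose proofs are included.
The first says that orbit closures and prolongations agree generically (cf. \cite{AkGl}).

\begin{lemma}\label{lem:generic}
Let $\{\phi_n\}$ be a family of continuous maps from $X$ to a separable metric space.
Every $x$ in a residual subset of $X$ has the following property: if $x_k\to x$ and $\phi_{n_k}(x_k)\to\kappa$, then $\kappa$ lies in the closure of the set of values $\phi_n(x)$.
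\end{lemma}

\begin{proof}
Let $V$ run through a countable base of the target space.
The sets $O_V=\bigcup_n\phi_n^{-1}(V)$ are open, so their boundaries are nowhere dense.
Let $x$ lie on none of these boundaries.
If $\kappa\in V$, then $x\in\overline{O_V}$, and hence $x\in O_V$.
\end{proof}

The second lemma is a form of Atkinson's observation \cite{At} that a non-transitive cocycle has a gap in its values at close returns.

\begin{lemma}\label{lem:gap}
If $(X,T)$ is minimal and $f\in C(X)$ is not transitive, then there are $a,\delta>0$ such that for all $x\in X$ and $n\in\Z$
\[
d(x,T^nx)<\delta\quad\Longrightarrow\quad\bigl||f(n,x)|-a\bigr|\geq\delta .
\]
\end{lemma}

\begin{proof}
For $a\in\R$ let $L_a$ consist of those $x$ for which there are $x_k\to x$ and $n_k\in\Z$ with $T^{n_k}x_k\to x$ and $f(n_k,x_k)\to a$.
This set is closed, and it is invariant because $f(n,Ty)-f(n,y)=f(T^ny)-f(y)$.
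So it is empty or all of $X$.
Moreover $L_0=X$ and $L_{-a}=L_a$.

Suppose that $L_a=X$ for all $a$.
Given $x\in X$, $j\in\Z$ and $s,t\in\R$, the sequences belonging to $a=t-s-f(j,x)$ satisfy $(x_k,s)\to(x,s)$ and $\mathbf T_f^{n_k+j}(x_k,s)\to(T^jx,t)$.
As the points $(T^jx,t)$ are dense, $f$ would be transitive.
Thus $L_a=L_{-a}=\emptyset$ for some $a>0$, and compactness yields $\delta$.
\end{proof}

The models in the structure theorem are the following.

\begin{defi}
Let $(Z,T)$ be a distal minimal flow, let $h\in C(Z)$ be transitive, and let $(M,\Phi)$ be a distal minimal compact metric $\R$-flow.
The \emph{Rokhlin extension} is the homeomorphism
\[
T_{\Phi,h}(z,m)=(Tz,\Phi_{h(z)}m)
\]
of $Z\times M$.
A \emph{cocycle} of $\Phi$ is a continuous map $g\colon\R\times M\to\R$ with $g(s+t,m)=g(t,\Phi_sm)+g(s,m)$.
It defines the \emph{perturbed Rokhlin skew product}
\[
\mathbf T_{\Phi,h,g}(z,m,s)=\bigl(Tz,\ \Phi_{h(z)}m,\ s+h(z)+g(h(z),m)\bigr).
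\]
\end{defi}

\begin{example}[cf. \cite{Gr1}]
Take a transitive $h$ over an irrational rotation, let $\Phi_tm=m+t$ on $M=\R/\Z$, and let $g=0$.
The function $(z,m)\mapsto h(z)$ on the Rokhlin extension is recurrent and is not a coboundary.
It is not transitive either, since the skew product preserves $m-s \bmod 1$.
\end{example}

We can now state Greschonig's theorem.
In \cite{Gr1} the flow $Z$ and the function $h$ are called $X_\alpha$ and $f_\alpha$, and the fibre in (iii) is written $\pi_Y^{-1}(x)$.

\begin{mainthm}
Let $(X,T)$ be a distal minimal flow, and let $f\in C(X)$ be recurrent and not a coboundary.
Then there are a factor $\pi\colon X\to Z$, a transitive function $h\in C(Z)$, a distal minimal compact metric $\R$-flow $(M,\Phi)$, and a cocycle $g$ of $\Phi$ with the following properties.
\begin{enumerate}
\item[(i)] The Rokhlin extension $(Y,S)=(Z\times M,T_{\Phi,h})$ is a factor of $(X,T)$, under a map $\pi_Y$ whose first coordinate is $\pi$.
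\item[(ii)] The function $f$ is cohomologous to $f_Y\circ\pi_Y$, where
\[
f_Y(z,m)=h(z)+g(h(z),m).
\]
Thus $\mathbf S_{f_Y}$ is the perturbed Rokhlin skew product $\mathbf T_{\Phi,h,g}$.
\item[(iii)] For all $x$ in a residual subset of $X$,
\[
\pi_Y^{-1}(\pi_Y(x))\times\{0\}\subset\bar{\mc O}_{T,f_Y\circ\pi_Y}(x,0).
\]
\end{enumerate}
\end{mainthm}

\begin{remarks}
Three ideas are taken from \cite{Gr1}: to average $f$ over the fibres of the Furstenberg tower, to play the connectedness of these fibres against Atkinson's gap, and to obtain the $\R$-flow from prolongations.
The simplification has two sources.

First, we compare cocycles only by asking along which sets of times they are bounded.
This takes the place of the condition on close returns in \cite{Gr1}, called relative triviality in \cite{Gr2}.
It is an equivalence relation and it lifts to extensions trivially.
So a single descent step (Proposition \ref{prop:descent}) replaces the transfinite inductions of \cite{Gr1}, and the averages at different levels need not be compatible.

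Second, the openness of distal factor maps shows that limits of orbit segments can be composed (Proposition \ref{prop:arrows}).
This replaces the passages to compact and to non-metrisable group extensions in \cite{Gr1}.
The three successive cohomologies constructed there become one explicit transfer function.
Its definition as a maximum imitates a familiar proof of the Gottschalk--Hedlund theorem (cf. \cite{Ly}, and \cite{Re} for a groupoid version of that theorem).
\end{remarks}

The next section lists the general facts on distal flows that we quote, and it ends with the proof of the Main Theorem.

\section{Comparable cocycles of distal minimal flows}

Throughout this section $(X,T)$ is a distal minimal flow.
The following three facts are classical, and none of them concerns cocycles.

\begin{fact}[Ellis, Furstenberg; see {\cite[Chapters 5 and 7]{Au}}]\label{fact:distal}
In a distal flow every orbit closure is minimal, and every factor of a distal flow is distal.
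A factor map between distal minimal flows is open.
\end{fact}

An extension is \emph{equicontinuous} if for each $\varepsilon>0$ there is a $\delta>0$ such that any two $\delta$-close points in a common fibre stay $\varepsilon$-close under all $T^n$.
Let $X_0$ be the one-point flow, let $X_{\xi+1}$ be the largest factor of $X$ which is an equicontinuous extension of $X_\xi$, and take inverse limits at limit ordinals.

\begin{fact}[Furstenberg \cite{Fu}; McMahon and Wu {\cite[Theorem 3.7]{MW}}]\label{fact:tower}
There is a countable ordinal $\eta$ with $X_\eta=X$.
For every $\xi$ the map $X\to X_{\xi+1}$ has connected fibres.
\end{fact}

For a limit ordinal $\xi$, a fibre of $X\to X_\xi$ is a decreasing intersection of such compact connected sets, and so it is connected as well.
Taking images, we see that \emph{$X_\zeta\to X_\xi$ has connected fibres whenever $1\leq\xi\leq\zeta\leq\eta$}.

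\begin{fact}[see \cite{Gl}]\label{fact:rim}
A factor map $\sigma\colon V\to W$ between distal minimal flows has a relatively invariant measure.
This is a weak-$*$ continuous family $\{\mu_w:w\in W\}$ of probability measures on $V$ with $\mu_w(\sigma^{-1}(w))=1$ and $T_*\mu_w=\mu_{Tw}$.
\end{fact}

Our first aim is to find $Z$ and $h$.

\begin{defi}
Two functions $f,h\in C(X)$ are \emph{comparable} if, for every $x\in X$ and every $N\subset\Z$, the set $\{f(n,x):n\in N\}$ is bounded exactly when the set $\{h(n,x):n\in N\}$ is bounded.
\end{defi}

Comparability is an equivalence relation.
For functions on a factor it does not matter whether it is tested on the factor or on $X$.

\begin{proposition}\label{prop:descent}
Let $1\leq\zeta\leq\eta$, and suppose that $f\in C(X_\zeta)$ is not transitive on $X_\zeta$.
Then $f$ is comparable with some $h\in C(X_\xi)$, where $\xi<\zeta$.
\end{proposition}

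\begin{proof}
Apply Lemma \ref{lem:gap} on $X_\zeta$ to obtain $a$ and $\delta$.
Choose $\varepsilon\in(0,\delta]$ so that $d(y,y')<\varepsilon$ implies $|f(y)-f(y')|<\delta$.
If $\zeta$ is a successor, let $\xi$ be its predecessor.
If $\zeta$ is a limit ordinal, use compactness to choose $1\leq\xi<\zeta$ so that all fibres of $X_\zeta\to X_\xi$ have diameter less than $\varepsilon/3$.
Let $\{\mu_w\}$ be a relatively invariant measure for $\sigma\colon X_\zeta\to X_\xi$, and put $h(w)=\int f\,d\mu_w$.
Then $h$ is continuous and
\[
h(n,w)=\int f(n,\cdot)\,d\mu_w\qquad(n\in\Z,\ w\in X_\xi).
\]

Fix $x\in X_\zeta$ and let $F=\sigma^{-1}(\sigma(x))$.
Call two integers $n,n'$ \emph{close} if $d(T^ny,T^{n'}y)<\varepsilon$ for all $y\in F$.
Then $\Z$ is a finite union of sets of mutually close integers.
In the successor case this is the Arzel\`a--Ascoli theorem for the equicontinuous family $\{T^n|_F\}$.
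In the limit case each $T^nF$ has diameter less than $\varepsilon/3$, so it suffices to sort the points $T^nx$ into finitely many sets of diameter less than $\varepsilon/3$.

Let $n$ and $n'$ be close.
By Lemma \ref{lem:gap} the continuous function
\[
\phi(y)=f(n,y)-f(n',y)=f(n-n',T^{n'}y),\qquad y\in F,
\]
stays at distance at least $\delta$ from $a$ and from $-a$.
We claim that $\phi(F)$ lies in just one of the three components of $\R\setminus\{-a,a\}$.
If $\xi\geq1$, this holds because $F$ is connected.
If $\xi=0$, then $F=X_1$ and
\[
|\phi(Ty)-\phi(y)|=|f(T^ny)-f(T^{n'}y)|<\delta .
\]
So the preimages of the three components are disjoint open invariant sets, and by minimality only one of them is non-empty.

Hence $\phi(x)$ and the mean $\int\phi\,d\mu_{\sigma(x)}$ lie in the same component.
For close $n,n'$ we therefore have
\[
|f(n,x)-f(n',x)|<a\quad\Longleftrightarrow\quad|h(n,x)-h(n',x)|<a .
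\]
Now $f(\cdot,x)$ is bounded on a set $N\subset\Z$ if and only if $N$ is a finite union of sets in each of which all pairs $n,n'$ are close and satisfy the inequality on the left.
The same holds for $h(\cdot,x)$ and the inequality on the right.
Thus $f$ and $h$ are comparable.
\end{proof}

\begin{proposition}\label{prop:base}
If $f\in C(X)$ is recurrent and not a coboundary, then there are a factor $\pi\colon X\to Z$ and a function $h\in C(Z)$ which is transitive on $Z$ and comparable with $f$.
\end{proposition}

\begin{proof}
Let $\alpha\leq\eta$ be the least ordinal for which $f$ is comparable with some $h\in C(X_\alpha)$.
If $\alpha\geq1$, then $h$ is transitive on $Z=X_\alpha$ by Proposition \ref{prop:descent}.

Suppose that $\alpha=0$, so that $h$ is a constant.
If $h=0$, then $f(\cdot,x)$ is bounded and $f$ is a coboundary, which is excluded.
If $h\neq0$, then $\{n:|f(n,x)|\leq1\}$ is finite for every $x$.
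But recurrence and Lemma \ref{lem:generic}, applied to the maps $x\mapsto(T^nx,f(n,x))$ with $n\neq0$, give a point $x$ and integers $n_k\neq0$ with $T^{n_k}x\to x$ and $f(n_k,x)\to0$.
By finiteness some value $n$ occurs infinitely often among the $n_k$.
Then $T^nx=x$ and $f(jn,x)=0$ for all $j\in\Z$, a contradiction.
\end{proof}

From now on $f$, $\pi$, and $h$ are as in Proposition \ref{prop:base}.
The tower and the measures will not be needed again.
Let $\bR=[-\infty,\infty]$.

\begin{defi}
Let $\Gamma$ be the closure in $X\times X\times\R\times\bR$ of the set of \emph{orbit segments}
\[
\bigl(x,\ T^nx,\ h(n,x),\ f(n,x)\bigr),\qquad x\in X,\ n\in\Z .
\]
An element $(x,y,t,u)\in\Gamma$ is called an \emph{arrow} and is written $x\arr{t}{u}y$.
It is \emph{vertical} if $\pi(x)=\pi(y)$, and \emph{finite} if $u\in\R$.
It is \emph{stable} if it is finite and every sequence $x_k\to x$ has a subsequence along which there are arrows $x_k\arr{t}{u_k}y_k$ with $u_k\to u$ and $y_k\to y$.
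\end{defi}

\begin{lemma}\label{lem:rules}
Arrows obey the following rules.
\begin{enumerate}
\item[(a)] If $x\arr{t}{u}y$, then $y\arr{-t}{-u}x$, and for all $i,j\in\Z$
\[
T^ix\arr{t-h(i,x)+h(j,y)}{u-f(i,x)+f(j,y)}T^jy .
\]
\item[(b)] For all $x\in X$, $t\in\R$ and $z\in Z$ there is an arrow $x\arr{t}{u}y$ with $\pi(y)=z$.
\item[(c)] If $w\arr{s}{v}x$ is any arrow and $x\arr{t}{u}y$ is stable, then $w\arr{s+t}{v+u}y$.
\item[(d)] For all $x$ in a residual subset of $X$, every arrow starting at $x$ is a limit of orbit segments starting at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This holds for orbit segments by the cocycle identity, and it passes to limits.

(b) Fix $t$ and $z$.
The set of $x$ admitting such an arrow is closed, since $X\times\bR$ is compact.
For the same reason it contains every $x$ for which $\pi(x)$ is a transitive point of $h$.
These $x$ form a non-empty invariant set, which is dense.

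(c) Approximate the first arrow by orbit segments from $w_k$ to $x_k=T^{n_k}w_k$.
Along a subsequence, stability gives arrows $x_k\arr{t}{u_k}y_k$ with $u_k\to u$ and $y_k\to y$.
By (a) we have $w_k\arr{h(n_k,w_k)+t}{f(n_k,w_k)+u_k}y_k$, and we pass to the limit.

(d) Apply Lemma \ref{lem:generic} to the maps $x\mapsto(T^nx,h(n,x),f(n,x))$.
\end{proof}

We shall show that all arrows are stable, beginning with the vertical ones.
For $t\in\R$ put
\[
K_t=\{(x,y,u)\in X\times X\times\bR:\ \pi(x)=\pi(y)\text{ and }x\arr{t}{u}y\} .
\]
This set is compact.
Since $h$ is constant on the fibres of $\pi$, rule (a) shows that $K_t$ is invariant under the homeomorphism
\[
\hat T(x,y,u)=(Tx,\ Ty,\ u+f(y)-f(x)).
\]
Note that $\hat T$ is distal on every compact invariant subset of $X\times X\times\R$.
Indeed, two distinct points either have distinct, hence distal, images in $X\times X$, or their last coordinates differ by the same non-zero amount for all time.

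\begin{lemma}\label{lem:vertical}
Every vertical arrow is stable, and the approximating arrows can be chosen vertical.
\end{lemma}

\begin{proof}
The points of $K_t$ with $u=\pm\infty$ form a compact invariant set.
If this set were non-empty, its first coordinates would fill $X$, by minimality.
Rule (d) would then give a point $x$ and integers $n_k$ with $h(n_k,x)\to t$ and $|f(n_k,x)|\to\infty$, contrary to comparability.
So $K_t$ is a compact subset of $X\times X\times\R$.

By Fact \ref{fact:distal}, the orbit closure $\Omega\subset K_t$ of a point $(x,y,u)\in K_t$ is a distal minimal flow, and its first coordinate is an open map onto $X$.
Hence every sequence $x_k\to x$ lifts to a sequence in $\Omega$ converging to $(x,y,u)$.
\end{proof}

By (c) and reversal, a vertical arrow can therefore be composed with any arrow, at either end.

\begin{proposition}\label{prop:arrows}
Every arrow is stable.
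In particular all arrows are finite, and $w\arr{s}{v}x\arr{t}{u}y$ always implies $w\arr{s+t}{v+u}y$.
\end{proposition}

\begin{proof}
Fix an arrow $x\arr{t}{u}y$.

\emph{Step 1: $u$ is finite.}
For each $n\in\Z$, rule (b) gives a vertical arrow $x\arr{t+h(n,y)}{c_n}x_n$, and $c_n$ is finite by Lemma \ref{lem:vertical}.
Composing its reverse with the arrow $x\arr{t+h(n,y)}{u+f(n,y)}T^ny$ from (a), we obtain
\begin{equation}\label{eq:transport}
x_n\arr{0}{v_n}T^ny,\qquad\text{where}\quad v_n=u+f(n,y)-c_n\quad\text{and}\quad\pi(x_n)=\pi(x).
\end{equation}
By minimality there are $n_k$ with $\pi(T^{n_k}y)\to\pi(x)$.
Every limit point of the arrows \eqref{eq:transport} along $n_k$ is vertical, hence finite.
If $u$ were infinite, then $v_n=u$ for all $n$, which is impossible.

Thus all arrows are finite.
Those with $t=0$ form a compact set, so their last coordinates are bounded in absolute value by a constant $C$.

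\emph{Step 2: if also $x\arr{t}{u'}y'$ and $\pi(y')=\pi(y)$, then $y'\arr{0}{u-u'}y$.}
Since $h(n,y')=h(n,y)$, the same $x_n$ and $c_n$ give arrows $x_n\arr{0}{v_n'}T^ny'$ with $v_n'=u'+f(n,y')-c_n$.
Hence
\[
\hat T^n(y',y,u-u')=(T^ny',\ T^ny,\ v_n-v_n')\in X\times X\times[-2C,2C].
\]
So the closure $\Omega$ of this orbit is compact and distal, and therefore minimal.
Along a subsequence of $n_k$ the two families of arrows converge to vertical arrows $\bar x\arr{0}{\bar v}\bar y$ and $\bar x\arr{0}{\bar v'}\bar y'$.
Composing them shows that the point $(\bar y',\bar y,\bar v-\bar v')$ of $\Omega$ belongs to $K_0$.
As $K_0$ is closed and invariant, it contains $\Omega$, and in particular the point $(y',y,u-u')$.

\emph{Step 3: the arrow is stable.}
Let $w_k\to x$.
By (b) there are arrows $w_k\arr{t}{u_k'}y_k'$ with $\pi(y_k')=\pi(y)$, and along a subsequence they converge to an arrow $x\arr{t}{u'}y'$.
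Step 2 gives the vertical arrow $y'\arr{0}{u-u'}y$.
By Lemma \ref{lem:vertical} it is a limit of vertical arrows $y_k'\arr{0}{r_k}y_k$.
The composed arrows $w_k\arr{t}{u_k'+r_k}y_k$ converge to $x\arr{t}{u}y$.

The last assertion of the proposition now follows from (c).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\pi\colon X\to Z$ and $h$ from Proposition \ref{prop:base}.
Write $x\sim y$ if $x\arr{0}{u}y$ for some $u$.
By (a) and Proposition \ref{prop:arrows} this is an equivalence relation, and it is closed because the arrows with $t=0$ form a compact set.
So $M=X/{\sim}$ is compact and metrisable.
Let $p\colon X\to M$ be the quotient map, and put
\[
b(x)=\max\{u:\ x\arr{0}{u}y\text{ for some }y\in X\}.
\]
The function $b$ is upper semicontinuous by compactness and lower semicontinuous by stability.
If $x\arr{0}{v}x'$, then composition gives $b(x)\geq v+b(x')$ and $b(x')\geq-v+b(x)$.
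Therefore
\begin{equation}\label{eq:b}
x\arr{0}{v}x'\quad\Longrightarrow\quad v=b(x)-b(x').
\end{equation}

For $x\in X$ and $t\in\R$ choose an arrow $x\arr{t}{u}y$, by (b), and define
\begin{equation}\label{eq:def}
\Phi_t(p(x))=p(y),\qquad G(t,p(x))=u+b(y)-b(x).
\end{equation}
These values depend only on $t$ and $p(x)$.
Indeed, if $x\arr{0}{v}x'$ and $x'\arr{t}{u'}y'$, then $y\arr{0}{-u+v+u'}y'$.
So $p(y)=p(y')$, and two applications of \eqref{eq:b} give $u+b(y)-b(x)=u'+b(y')-b(x')$.

The maps $\Phi$ and $G$ are continuous on $\R\times M$.
For if $(t_k,m_k)\to(t,m)$, choose arrows $x_k\arr{t_k}{u_k}y_k$ with $p(x_k)=m_k$.
Every subsequence of these has a further subsequence converging to an arrow $x\arr{t}{u}y$ with $p(x)=m$.
This arrow is finite, so \eqref{eq:def} passes to the limit.
Clearly $\Phi_0$ is the identity, and composition of arrows shows that $\Phi$ is an $\R$-flow and that $G$ is a cocycle of $\Phi$.
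Then $g(t,m)=G(t,m)-t$ is a cocycle of $\Phi$ as well.

Applied to the orbit segment $x\arr{h(x)}{f(x)}Tx$, the formulas \eqref{eq:def} read
\begin{equation}\label{eq:main}
p(Tx)=\Phi_{h(x)}(p(x)),\qquad f(x)+b(Tx)-b(x)=G(h(x),p(x)).
\end{equation}
By the first identity, $\pi_Y=(\pi,p)\colon X\to Z\times M$ intertwines $T$ and $S=T_{\Phi,h}$.
It is onto by (b) with $t=0$.
So $(Y,S)$ is a factor of $(X,T)$, and in particular it is minimal and distal.
The flow $\Phi$ is minimal, because a closed $\Phi$-invariant set $M'$ gives the closed $S$-invariant set $Z\times M'$.
To see that $\Phi$ is distal, let $z$ be a transitive point of $h$.
We have $S^n(z,m)=(T^nz,\Phi_{h(n,z)}m)$, and the numbers $h(n,z)$ are dense in $\R$.
So if $m\neq m'$ were not distal under $\Phi$, then $(z,m)$ and $(z,m')$ would not be distal under $S$.
This proves (i), and the second identity in \eqref{eq:main} is (ii).

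Finally, let $x$ belong to the residual set in (d), and let $\pi_Y(y)=\pi_Y(x)$.
Then $x\sim y$, so there are $n_k$ with $T^{n_k}x\to y$ and $h(n_k,x)\to0$.
By the cocycle identity for $G$,
\[
(f_Y\circ\pi_Y)(n_k,x)=G(h(n_k,x),p(x))\longrightarrow G(0,p(x))=0 .
\]
Hence $(y,0)\in\bar{\mc O}_{T,f_Y\circ\pi_Y}(x,0)$, which is (iii).
\end{proof}

\begin{remark}
The proof also shows that $|t+g(t,m)|\to\infty$ as $|t|\to\infty$, for every $m\in M$; compare the transience assertion in \cite{Gr2}.
Choose $x$ with $\pi_Y(x)=(z,m)$, where $z$ is a transitive point of $h$.
By \eqref{eq:main}, the difference between $G(h(n,z),m)$ and $f(n,x)$ is bounded in $n$.
The numbers $h(n,z)$ are dense in $\R$.
So if $G(\cdot,m)$ were bounded on an unbounded set, then $f$ and $h$ would not be comparable.
\end{remark}

\begin{thebibliography}{MW}

\bibitem[AG]{AkGl} E. Akin and E. Glasner, \emph{Topological ergodic decomposition and homogeneous flows}, Contemp. Math. \textbf{215} (1998), 43--52.

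\bibitem[At]{At} G. Atkinson, \emph{A class of transitive cylinder transformations}, J. London Math. Soc. (2) \textbf{17} (1978), 263--270.

\bibitem[Au]{Au} J. Auslander, \emph{Minimal flows and their extensions}, North-Holland Math. Studies 153, North-Holland, Amsterdam, 1988.

\bibitem[Be]{Be} A. S. Besicovitch, \emph{A problem on topological transformations of the plane. II}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 38--45.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. \textbf{85} (1963), 477--515.

\bibitem[Gl]{Gl} S. Glasner, \emph{Relatively invariant measures}, Pacific J. Math. \textbf{58} (1975), 393--410.

\bibitem[GH]{GH} W. H. Gottschalk and G. A. Hedlund, \emph{Topological dynamics}, Amer. Math. Soc. Colloq. Publ. 36, Providence, 1955.

\bibitem[Gr1]{Gr1} G. Greschonig, \emph{On real extensions of distal minimal homeomorphisms}, arXiv:0909.0192.

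\bibitem[Gr2]{Gr2} G. Greschonig, \emph{Real extensions of distal minimal flows and continuous topological ergodic decompositions}, arXiv:1005.1221.

\bibitem[LM]{LM} M. Lema\'nczyk and M. K. Mentzen, \emph{Topological ergodicity of real cocycles over minimal rotations}, Monatsh. Math. \textbf{134} (2002), 227--246.

\bibitem[Ly]{Ly} Yu. I. Lyubich, \emph{The cohomological equations in nonsmooth categories}, arXiv:1211.0229.

\bibitem[MW]{MW} D. McMahon and T. S. Wu, \emph{On the connectedness of homomorphisms in topological dynamics}, Trans. Amer. Math. Soc. \textbf{217} (1976), 257--270.

\bibitem[Re]{Re} J. Renault, \emph{Continuous bounded cocycles}, arXiv:1109.4322.

\end{thebibliography}

\end{document}
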